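\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathbf g}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ran}{\operatorname{ran}}

\title{Inverse anisotropic conductivity from one component of the magnetic
field in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a smooth conductivity tensor
$\gamma=(\gamma_{ij})_{1\le i,j\le3}$ from the internal functionals
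$\e_3\cdot\nabla\times(\gamma\nabla u_i)$, $1\le i\le m$, where
$\nabla\cdot(\gamma\nabla u_i)=0$. Magnetic resonance electrical impedance
tomography provides these functionals from the single component $B_z$ of the
magnetic field. For all tensors in an explicit class, which contains an open
and dense set, we prove that $m=12$ generic currents determine $\gamma$ up to a
constant factor. If $\gamma$ and the voltages are known near one boundary
point, then $m=7$ generic currents determine $\gamma$. The currents may be
injected through any open part of the boundary, and uniqueness holds among all
smooth tensors. With more currents, we obtain an algebraic reconstruction of
the anisotropy and a gradient equation for the determinant.
\end{abstract}

\section{Introduction}

Magnetic Resonance Electrical Impedance Tomography (MREIT) is a
coupled-physics modality in which currents are injected into a body and an MRI
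scanner records the magnetic field that they create inside it. The electric
potential solves
\begin{equation}\label{eq:cond}
 L_\gamma u:=\nabla\cdot(\gamma\nabla u)=0\quad\text{in }X,\qquad
 \nu\cdot\gamma\nabla u=g\quad\text{on }\partial X,
\end{equation}
where $X\subset\R^3$ and $\gamma$ is symmetric and positive definite. The
scanner sees only the component $B_z$ of the field along its own axis $\e_3$.
Measuring the other two would require rotating the patient. From
$\nabla\times B=-\mu_0\gamma\nabla u$ and $\nabla\cdot B=0$, we obtain
\begin{equation}\label{eq:data}
 \mu_0^{-1}\Delta B_z=P_\gamma u
 :=\partial_1(\gamma\nabla u)_2-\partial_2(\gamma\nabla u)_1.
\end{equation}
Tissues such as muscle and white matter are anisotropic. Our purpose is to
decide whether finitely many scalar functionals \eqref{eq:data} determine the
six entries of $\gamma$.

Most of the theory of MREIT deals with scalar conductivities; see the review
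\cite{SW}, and \cite{SSL} for recent results on a two-dimensional model. For
tensors, an algorithm using at least seven currents was proposed and tested by
simulation in \cite{SPPKW}. Uniqueness was obtained in \cite{Lin} for
orthotropic tensors whose entries have known ratios. The methods of
\cite{KJSKW,HMN} take the anisotropy from diffusion tensor imaging, so that
again one scalar function is unknown. General tensors were reconstructed in
\cite{BGM,BGM2,GB}, but from \emph{all} components of the current density or
of the magnetic field. Because of the rotations that this requires, Bal, Guo
and Monard \cite[Section 1]{BGM2} list reconstruction from a single component
as an open problem. The functional \eqref{eq:data} also arises in
magneto-acousto-electric tomography with a fixed magnet \cite{KMS}. Boundary
measurements cannot replace it, since they determine $\gamma$ at best up to a
change of variables; see \cite{OAI} for a recent preprint on that problem. To
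our knowledge, no uniqueness theorem for general tensors was available from
$B_z$, with any number of currents.

We prove uniqueness up to a constant from twelve generic currents, provided
that there is no open set on which the matrices $\gamma(x)$ commute with the
rotations about $\e_3$. The result is local and uses no boundary measurement.
When $\gamma$ and the voltages are known near one boundary point, we lower the
number of currents to seven, which is one more than the number of unknown
functions. We also show that one component of the current density, for nine
generic currents, determines every smooth tensor up to a constant. This is the
form in which the question appears in \cite{BGM2}.

Our starting point is an idea of Monard and Bal \cite{MB} for power densities
in the plane. They write the same equation for two frames of solutions and
subtract. The derivatives of the unknown tensor cancel, an algebraic equation
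for the anisotropy remains, and the determinant then follows from a gradient
equation. The formulation through linear dependences between solutions was
developed in \cite{MB3,BU,BGM}, and for a linearized problem in \cite{BGML}.
In those works the data give the coefficients of the dependences between the
solutions or their gradients. The functionals \eqref{eq:data} do not. We
therefore use dependences between the higher derivatives of the data and, for
seven currents, we subtract frames in the problem linearized at a hypothetical
second solution.

We reduce the number of currents by counting dimensions. For finitely many
unknown parameters this method is well known \cite{So,ASS}, and generic
arguments were combined with the Runge approximation in \cite{AC}. Our unknown
is infinite dimensional. The count succeeds because it is made on Taylor
coefficients along a plane, where the parameters and the constraints both grow
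quadratically with the order.

Section \ref{sec:main} states the results. The basic identities are derived in
section \ref{sec:ident} and applied in section \ref{sec:rec}. Section
\ref{sec:runge} constructs the currents, section \ref{sec:ex} gives examples
of non-uniqueness, and section \ref{sec:concl} concludes.

\section{Statement of the main results}\label{sec:main}

Let $X\subset\R^3$ be a bounded connected open set with smooth boundary, let
$\Gamma\subset\partial X$ be open and nonempty, and fix a symmetric positive
definite $\gamma\in C^\infty(\overline X)$. We write
\[
 \gamma=\beta\tg,\qquad \beta=(\det\gamma)^{1/3},\qquad\det\tg=1,
\]
and call $\tg$ the anisotropy. Let $\G$ be the Fr\'echet space of smooth
functions on $\partial X$ with mean zero and support in $\overline\Gamma$. To
$\g=(g_1,\dots,g_m)\in\G^m$ correspond solutions $u_i$ of \eqref{eq:cond} and
data $F_i=P_\gamma u_i$.

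A \emph{competitor} on an open set $\Omega\subset X$ consists of a smooth
symmetric positive definite tensor $\gamma'$ and smooth functions
$u_1',\dots,u_m'$ on $\Omega$ such that
\[
 L_{\gamma'}u_i'=0\quad\text{and}\quad P_{\gamma'}u_i'=F_i
 \quad\text{in }\Omega,\qquad 1\le i\le m.
\]
No boundary condition is imposed on the $u_i'$. Objects attached to a
competitor carry a prime. For every constant $c>0$, $(c\gamma,u_i/c)$ is a
competitor, so a constant factor is always lost.

Set $\xi^\perp=\e_3\times\xi$, so that
$P_\gamma=\nabla^\perp\cdot\gamma\nabla$. Symbols are taken with the
convention $\partial\mapsto\xi$. The second-order symbols of $L_\gamma$ and
$P_\gamma$ are $\ell(x,\xi)=\xi\cdot\gamma\xi$ and
\begin{equation}\label{eq:p}
 p(x,\xi)=\xi^\perp\cdot\gamma\xi
 =\gamma_{12}(\xi_1^2-\xi_2^2)+(\gamma_{22}-\gamma_{11})\xi_1\xi_2
 +\gamma_{23}\xi_1\xi_3-\gamma_{13}\xi_2\xi_3.
\end{equation}
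Thus $p(x,\cdot)=0$ exactly when $\gamma(x)$ has the form
$\operatorname{diag}(a,a,b)$. On an open set where this holds,
$P_\gamma=(\partial_1a)\partial_2-(\partial_2a)\partial_1$. We define
\begin{align*}
 X_2&=\{x\in X:\ \gamma(x)\text{ is not of the form }
       \operatorname{diag}(a,a,b)\},\\
 X_1&=\{x\in X\setminus\overline{X_2}:\
       (\partial_1\gamma_{11},\partial_2\gamma_{11})(x)\ne0\}.
\end{align*}
These sets are open. The operator $P_\gamma$ has order $r$ on $X_r$, and it
vanishes outside the closure of $X_1\cup X_2$. The vanishing of \eqref{eq:p}
amounts to four linear conditions on a function of three variables. Hence
adding a suitable, arbitrarily small, constant matrix to $\gamma$ makes
$p(x,\cdot)\neq0$ throughout $\overline X$, and $X_2=X$ for an open and dense
set of tensors.

\paragraph{Generic currents:}
Call a closed subset of $\G^m$ \emph{thin} if it meets every translate of some
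finite dimensional subspace in a set of Lebesgue measure zero. A property
holds for \emph{generic} $\g$ if it holds outside a countable union of thin
sets. It then holds on a dense $G_\delta$ set, which is also prevalent in the
sense of \cite{HSY}. Our thin sets depend on $\gamma$, but not on $\Omega$ or
on the competitor.

For $x_0\in X$, let $j^kf$ be the Taylor polynomial of order $k$ of $f$ at
$x_0$, and write $O_k$ for $O(|x-x_0|^k)$. Define
\begin{align*}
 E_k(\gamma)&=\{u\text{ a polynomial of degree}\le k:\
   u(x_0)=0,\ L_\gamma u=O_{k-1}\},\\
 V_k(\gamma)&=\{j^k(P_\gamma u):\ u\in E_{k+2}(\gamma)\}.
\end{align*}
We abbreviate $V_k=V_k(\gamma)$ and $V_k'=V_k(\gamma')$. Note that
$j^kF_i\in V_k\cap V_k'$ for every competitor defined near $x_0$.

\begin{lemma}\label{lem:generic}
\begin{itemize}
\item[(i)] Let $x_0\in X$, and let $\mathcal B\subset(V_k)^m$ be a
semialgebraic set of positive codimension. For generic $\g\in\G^m$, we have
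$(j^kF_1,\dots,j^kF_m)\notin\mathcal B$.
\item[(ii)] Let $I\subset X$ be a compact segment. For generic $\g\in\G^7$, at
every point of $I$,
\begin{equation}\label{eq:rank}
 \operatorname{rank}\{\nabla u_i\}_{i=1}^7=3\quad\text{and}\quad
 \operatorname{rank}\{(\nabla u_i,\nabla^2u_i)\}_{i=1}^7=7.
\end{equation}
\end{itemize}
\end{lemma}

\paragraph{Uniqueness from internal data alone:}
The first result determines the anisotropy everywhere on the support of
$P_\gamma$.

\begin{theorem}[Uniqueness with $m=12$]\label{thm:12}
For generic $\g\in\G^{12}$, every competitor on an open set $\Omega\subset X$
satisfies
\[
 \tg'=\tg\quad\text{on }\Omega\cap\overline{X_1\cup X_2},\qquad
 \nabla\log\beta'=\nabla\log\beta\quad\text{on }\Omega\cap\overline{X_2}.
\]
In particular, if $X_2$ is dense in $X$ and $\Omega$ is connected, then
$\gamma'=c\gamma$ on $\Omega$ for a constant $c>0$.
\end{theorem}

Section \ref{sec:ex} shows that each identity may fail outside the set on
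which it is asserted.

\paragraph{Uniqueness with information near one point:}
With seven currents, the inverse problem has a unique continuation property.

\begin{theorem}[Uniqueness with $m=7$]\label{thm:7}
For generic $\g\in\G^7$, the following statements hold.
\begin{itemize}
\item[(i)] Let $\Omega\subset X_2$ be open and connected. If a competitor on
$\Omega$ coincides with $(\gamma,u_1,\dots,u_7)$ on a nonempty open set, then
$\gamma'=\gamma$ on $\Omega$.
\item[(ii)] Suppose that $X_2$ is connected and dense in $X$. Let
$\gamma'\in C^\infty(\overline X)$ be a conductivity tensor equal to $\gamma$
near some point of $\partial X$. If the currents $\g$ produce for $\gamma$ and
$\gamma'$ the same boundary voltages near that point and the same functionals
\eqref{eq:data} in $X$, then $\gamma'=\gamma$.
\end{itemize}
\end{theorem}

\paragraph{Reconstruction of $\tg$ and $\nabla\log\beta$:}
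Let $\cP_j$ be the space of real homogeneous polynomials of degree $j$ (in
$x-x_0$ or in $\xi$), and let
$\cH_j=\{h\in\cP_j:\ \ell(x_0,\partial)h=0\}$. We say that $f$ has
\emph{leading term} $h\in\cP_j$ if $f=h+O_{j+1}$. A \emph{relation} at $x_0$
is a constant coefficient operator $Q$ of order at most $7$ such that
$QF_i(x_0)=0$ for all $i$. Relations are computed from the data by linear
algebra. Let $\tilde\ell,\tilde p$ be the symbols attached to $\tg(x_0)$.

\begin{theorem}[Pointwise reconstruction]\label{thm:explicit}
Let $x_0\in X_2$, and suppose that the $j^7F_i$ span $V_7$, which is the case
for generic $\g\in\G^{99}$.
\begin{itemize}
\item[(i)] $\tg(x_0)$ is the only positive definite matrix of determinant one
whose quadratic form divides the principal symbol of every nonzero relation.
\item[(ii)] Some relation $Q$, of order $j$ say, has principal symbol
$\tilde\ell s$ with $s$ not divisible by $\tilde\ell$. For $l=1,2,3$, there is
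$v_l\in E_9(\tg)$ with leading term $H_l\in\cH_{j+1}$ such that
$s(\partial)\tilde p(\partial)H_l=(x-x_0)_l$. For any such choice,
\begin{equation}\label{eq:grad}
 (\tg\nabla\log\beta)_l(x_0)=-(QP_{\tg}v_l)(x_0).
\end{equation}
\end{itemize}
\end{theorem}

For generic $\g\in\G^{99}$ the hypothesis holds at all rational points of
$X_2$. Statement (i) and continuity then give $\tg$ on $X_2$, after which the
right-hand side of \eqref{eq:grad} is known.

\section{Derivation of the basic identities}\label{sec:ident}

\subsection{Algebraic setting and preliminaries}

We use two groups of standard facts. First, a solution of $L_\gamma u=0$ on a
connected open set vanishes if it vanishes on a nonempty open subset, or if it
has zero Cauchy data on an open piece of smooth boundary
\cite[Section 17.2]{Ho}. Second, semialgebraic sets are stable under Boolean
operations, closure and semialgebraic maps, and are finite unions of smooth
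manifolds. Closure and semialgebraic maps do not increase their dimension. If
a semialgebraic set is mapped into one of dimension $n$ with fibers of
dimension at most $d$, then its dimension is at most $n+d$. See
\cite[Chapters 2 and 9]{BCR}.

In this section $x_0=0$, and all symbols are frozen at $x_0$. The pairing
$(q,h)\mapsto q(\partial)h$ is an inner product on each $\cP_j$, for which
differentiation is adjoint to multiplication. Hence, for $0\ne q\in\cP_d$, the
map $q(\partial):\cP_j\to\cP_{j-d}$ is onto, with kernel $(q\cP_{j-d})^\perp$.
In particular $\cH_j$ is the dual of $\cP_j/\ell\cP_{j-2}$, and has dimension
$2j+1$. A definite quadratic form in three variables is irreducible over $\C$.
If $\ell$ does not divide $q$, multiplication by $q$ is therefore injective
modulo $\ell$. By duality,
\begin{equation}\label{eq:onto}
 q(\partial):\cH_{j+d}\to\cH_j\quad\text{is onto whenever }\ell\nmid q.
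\end{equation}

On polynomials of degree at most $k$, the map $u\mapsto j^{k-2}(L_\gamma u)$
is block triangular, with the surjective diagonal blocks $\ell(\partial)$.
Thus every $H\in\cH_j$ with $1\le j\le k$ is the leading term of an element of
$E_k(\gamma)$, and
\begin{equation}\label{eq:dim}
 \dim E_k(\gamma)=(k+1)^2-1,\qquad \dim V_k\le(k+3)^2-1.
\end{equation}

For a space $V$ of polynomials, let $\ini_jV$ be the space of all $h\in\cP_j$
such that $V$ contains an element $h+O_{j+1}$. Let $x_0\in X_r$ with $r=1$ or
$2$. The principal symbol of $P_\gamma$ has degree $r$, is nonzero, and
vanishes at $\xi=\e_3$, so it is not divisible by $\ell$. We apply $P_\gamma$
to elements of $E_{k+2}(\gamma)$ with leading term in $\cH_{j+r}$ and use
\eqref{eq:onto}. This gives
\begin{equation}\label{eq:harm}
 \cH_j\subset\ini_jV_k,\qquad 0\le j\le k,\quad x_0\in X_1\cup X_2.
\end{equation}

\subsection{Comparison of two tensors}

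The leading terms \eqref{eq:harm} depend only on $\tg(x_0)$. The scalar factor
appears when two functionals with the same leading term are subtracted.

\begin{lemma}\label{lem:diff}
Let $x_0\in X_2$ and $\gamma'=\lambda\gamma$ near $x_0$, and set
$b(\xi)=\xi\cdot(\gamma\nabla\log\lambda)(x_0)$. Let $1\le j\le k$,
$H\in\cH_{j+1}$ and $h=p(\partial)H$. If $u\in E_{k+2}(\gamma)$ and
$u'\in E_{k+2}(\gamma')$ have leading terms $H$ and $H/\lambda(x_0)$, then
\begin{equation}\label{eq:diff}
 P_{\gamma'}u'-P_\gamma u=f+O_{j+1},\qquad f\in\cP_j,\qquad
 \ell(\partial)f=b(\partial)h.
\end{equation}
\end{lemma}

\begin{proof}
After rescaling $\gamma'$ and $u'$, we may assume that $\lambda(0)=1$. Write
$u'-u=K+O_{j+3}$ with $K\in\cP_{j+2}$. The terms of degree $j$ in
\[
 L_\gamma(u'-u)+\gamma\nabla\log\lambda\cdot\nabla u'
 =\lambda^{-1}L_{\gamma'}u'-L_\gamma u=O_{k+1}
\]
give $\ell(\partial)K=-b(\partial)H$. Next, $P_{\gamma'}=\lambda P_\gamma+R$,
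where $R=\nabla^\perp\lambda\cdot\gamma\nabla$ has order one. Let $R_0$ be $R$
with its coefficients frozen at $0$. The expansion in \eqref{eq:diff} then
holds with
\[
 f=(\nabla\lambda(0)\cdot x)\,h+p(\partial)K+R_0H.
\]
Since $\ell(\partial)$ annihilates $h$ and $H$, it maps these three terms to
$2b(\partial)h$, $-b(\partial)h$ and $0$.
\end{proof}

Let $\pi$ be the projection that deletes all monomials divisible by $x_3^4$,
and let $Y_k$ be the image under $\pi$ of the polynomials of degree at most
$k$. For $k\ge4$,
\[
 \dim Y_k=\binom{k+3}3-\binom{k-1}3=2k^2+2.
\]
By \eqref{eq:dim}, the data of one tensor fill about half of $Y_k$ at most.
Those of two different tensors span all of it.

\begin{proposition}\label{prop:sum}
We have $\pi V_k+\pi V_k'=Y_k$ in each of the following cases:
\begin{itemize}
\item[(a)] $x_0\in(X_1\cup X_2)\cap(X_1'\cup X_2')$ and
$\tg'(x_0)\ne\tg(x_0)$;
\item[(b)] $x_0\in X_2$, $\gamma'=\lambda\gamma$ near $x_0$, and
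$\nabla\lambda(x_0)\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $q=\ell\ell'$, and let $\mathcal K_j$ be the kernel of $q(\partial)$ in
$\cP_j$. We claim that $\mathcal K_j\subset\ini_j(V_k+V_k')$ for $j\le k$. In
case (a) the forms $\ell$ and $\ell'$ are coprime, so
\[
 \cH_j+\cH_j'=(\ell\cP_{j-2}\cap\ell'\cP_{j-2})^\perp=\mathcal K_j,
\]
and the claim follows from \eqref{eq:harm}. In case (b), we have
$\mathcal K_j=\cH_j$ for $j\le1$. If $j\ge2$ and $f_0\in\mathcal K_j$, then
$\ell(\partial)f_0\in\cH_{j-2}$. Since $b\ne0$, \eqref{eq:onto} provides
$H\in\cH_{j+1}$ with $b(\partial)p(\partial)H=\ell(\partial)f_0$. Lemma
\ref{lem:diff} gives $f\in\ini_j(V_k+V_k')$ with $f_0-f\in\cH_j$, and
\eqref{eq:harm} again proves the claim.

Since $q(\e_3)\ne0$, no nonzero element of $\mathcal K_j$ is divisible by
$x_3^4$, as one sees from its lowest power of $x_3$. Both $\mathcal K_j$ and
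$\pi\cP_j$ have dimension $\dim\cP_j-\dim\cP_{j-4}$. Hence
$\pi\mathcal K_j=\pi\cP_j$, and $\ini_j(\pi V_k+\pi V_k')=\pi\cP_j$ for every
$j\le k$. Summing dimensions over $j$ completes the proof.
\end{proof}

\section{Uniqueness and reconstruction procedures}\label{sec:rec}

\subsection{Uniqueness with $m=12$}

\begin{proposition}\label{prop:count}
Fix $x_0\in X$. If $m\ge12$, then for generic $\g\in\G^m$ no competitor
defined near $x_0$ falls under case (a) of Proposition \ref{prop:sum}. If
$m\ge3$, the same holds for case (b).
\end{proposition}

\begin{proof}
We first count the parameters on which $\pi V_k'$ depends. Let
$\nabla_h=(\partial_1,\partial_2)$ and
\[
 \rho=\frac1{\gamma_{33}'},\qquad w=\rho\,(\gamma_{13}',\gamma_{23}'),\qquad
 C=(\gamma_{ab}'-\rho\gamma_{a3}'\gamma_{b3}')_{1\le a,b\le2}.
\]
For any function $u$, put $v=(\gamma'\nabla u)_3$. The horizontal part of
$\gamma'\nabla u$ equals $C\nabla_hu+vw$, so that
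\begin{align}
 \partial_3u&=\rho v-w\cdot\nabla_hu,\qquad
 \partial_3v=-\nabla_h\cdot(C\nabla_hu+vw)+L_{\gamma'}u,\label{eq:evol}\\
 P_{\gamma'}u&=\nabla_h^\perp\cdot(C\nabla_hu+vw).\label{eq:tang}
\end{align}
Let $u\in E_{k+2}(\gamma')$, so that $L_{\gamma'}u=O_{k+1}$. By induction on
the power of $x_3$, \eqref{eq:evol} determines $(j^{k+2}u,j^{k+1}v)$ from its
restriction to $\{x_3=0\}$. That restriction belongs to a space $U_k$ of
dimension $(k+3)^2-1$ which does not depend on $\gamma'$. The terms containing
$x_3^s$ involve at most $s-1$ derivatives of $(C,w,\rho)$ in $x_3$. There is
no derivative in $x_3$ in \eqref{eq:tang}. Therefore $\pi j^k(P_{\gamma'}u)$
involves $\gamma'$ only through the restrictions to $\{x_3=0\}$ of
\[
 \partial_3^sC,\ \partial_3^sw\quad(0\le s\le3),\qquad
 \partial_3^s\rho\quad(0\le s\le2).
\]
These are $5\cdot4+3=23$ scalar functions of two variables, and only their
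Taylor coefficients of order at most $k+1$ occur. Collect these coefficients
in $\theta\in\R^{23N}$, where $N=(k+2)(k+3)/2$. We have obtained linear maps
$M(\theta):U_k\to Y_k$, polynomial in $\theta$, such that
$\pi V_k'\subset\ran M(\theta)$ when $\theta$ comes from $\gamma'$.

In case (a), let $\Theta=\R^{23N}$. In case (b), $\theta$ is a rational
function of the Taylor coefficients of the four functions
$\partial_3^s\lambda|_{x_3=0}$, $s\le3$. It thus lies in a semialgebraic set
$\Theta$ of dimension at most $4N$. Put $W=\pi V_k$ and consider the
semialgebraic set
\[
 \mathcal Z=\{(\theta,f_1,\dots,f_m)\in\Theta\times W^m:\
 W+\ran M(\theta)=Y_k,\ \ f_i\in\ran M(\theta)\text{ for all }i\}.
\]
When $W+\ran M(\theta)=Y_k$, the codimension of $W\cap\ran M(\theta)$ in $W$
is
\[
 \dim Y_k-\dim\ran M(\theta)\ge 2k^2+2-\big((k+3)^2-1\big)=k^2-6k-6.
\]
Hence $\dim\mathcal Z\le\dim\Theta+m\dim W-m(k^2-6k-6)$. For large $k$ we have
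\[
 12(k^2-6k-6)>23N\quad\text{and}\quad 3(k^2-6k-6)>4N;
\]
the value $k=261$ will do. In both cases, the projection of $\mathcal Z$ to
$W^m$ then has positive codimension. So does its preimage $\mathcal B$ in
$(V_k)^m$. By Proposition \ref{prop:sum}, a competitor of type (a) or (b)
forces $(j^kF_i)_i$ to lie in the corresponding set $\mathcal B$. Lemma
\ref{lem:generic}(i) excludes this for generic $\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:12}]
For generic $\g$, both conclusions of Proposition \ref{prop:count} hold at all
rational points of $X$. By \eqref{eq:harm} with $k=0$ and Lemma
\ref{lem:generic}(i), we may also require that $F_1\ne0$ at all rational
points of $X_1\cup X_2$.

Consider a competitor on $\Omega$, and let
$\Omega_*=\Omega\cap(X_1\cup X_2)$. Since $P_{\gamma'}u_1'=F_1$, the operator
$P_{\gamma'}$ vanishes on no nonempty open subset of $\Omega_*$. The open set
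$\Omega_*\cap(X_1'\cup X_2')$ is therefore dense in $\Omega_*$. At its
rational points case (a) is excluded, so $\tg'=\tg$ there. By continuity,
$\gamma'=\lambda\gamma$ on $\Omega_*$, with $\lambda=\beta'/\beta$. Case (b)
is excluded at the rational points of $\Omega\cap X_2$, so $\nabla\lambda=0$
on that set. Both identities extend to the closures in $\Omega$.
\end{proof}

\begin{remark}[One component of the current density]\label{rem:J}
Replace $P_\gamma u$ by $\e_3\cdot\gamma\nabla u$. This operator has order one
and a nonzero symbol at every point, for every tensor. Thus \eqref{eq:harm}
holds everywhere. So does Lemma \ref{lem:diff}, with the same proof, where now
$H\in\cH_j$, $K\in\cP_{j+1}$ and $R=0$. Consequently Proposition
\ref{prop:sum} holds with no restriction on $x_0$. The datum is the function
$v$ in \eqref{eq:evol}, and $\pi j^kv$ involves only $\partial_3^s(C,w)$ for
$s\le2$ and $\partial_3^s\rho$ for $s\le1$. These are $17$ functions, and
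$9(k^2-6k-6)>17N$ for $k=261$. Hence, for nine generic currents, one component
of the current density determines any smooth $\gamma$ up to a constant factor
on every connected open subset of $X$.
\end{remark}

\subsection{Uniqueness with $m=7$}

With seven currents, the preceding count no longer excludes case (a). We
replace it with a compatibility condition for the problem linearized at a
competitor. Lemmas \ref{lem:symbol} and \ref{lem:compat} below concern an
arbitrary smooth tensor and seven of its solutions. The first will be applied
to the true tensor and the second to a competitor.

\paragraph{Comparison of two frames:}
Where $(\nabla u_1,\nabla u_2,\nabla u_3)$ is a frame, write
\[
 \nabla u_a=\sum_{i=1}^3\mu_a^i\nabla u_i,\qquad
 Z_a:=\sum_{i=1}^3\nabla\mu_a^i\otimes\nabla u_i
 =\nabla^2u_a-\sum_{i=1}^3\mu_a^i\nabla^2u_i,\qquad 4\le a\le7.
\]
The matrices $Z_a$ are symmetric. Applying $\nabla\cdot\gamma$ to the first
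identity gives $\gamma:Z_a=0$, where $A:B=\operatorname{tr}(AB^T)$. All
products of complex vectors are bilinear. We write $Z(y,z)=y\cdot Zz$ and
$y\odot z=\frac12(y\otimes z+z\otimes y)$. For $\xi\in\C^3$, put
$\eta=\xi\times\xi^\perp$, $\zeta=\gamma\xi$ and
\[
 T_1=\eta\odot(p\eta+\ell\eta^\perp),\qquad
 T_2=\eta^\perp\odot\zeta+(\gamma\xi^\perp)\odot\eta,\qquad
 T_3=\zeta\odot(p\zeta-\ell\gamma\xi^\perp).
\]
Finally, define the following polynomial in $\xi$:
\[
 \delta(x,\xi)=p(x,\xi)\,\det(Z_a:T_l)_{4\le a\le6,\ 1\le l\le3}.
\]
Since $\xi^\perp\cdot\eta=0$ and $\xi^\perp\cdot\zeta=p$, the vectors $\eta$
and $\zeta$ are independent whenever $\eta\ne0$ and $p\ne0$.

\begin{lemma}\label{lem:symbol}
Suppose that \eqref{eq:rank} holds at $x\in X_2$. After relabeling the
solutions, the first three gradients form a frame at $x$, and there is
$\xi\in\C^3$ with $\ell(x,\xi)=0$ and $\delta(x,\xi)\ne0$.
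\end{lemma}

\begin{proof}
Choose three independent gradients. By \eqref{eq:rank}, the matrices
$Z_4,\dots,Z_7$ are independent. Their orthogonal complement among symmetric
matrices is thus spanned by $\gamma$ and some $S\notin\R\gamma$. The
irreducible form $\ell$ divides neither $p$ nor $S(\xi,\xi)$. Hence there is
$\xi\in\C^3$ with $\ell=0$, $p\ne0$ and $S(\xi,\xi)\ne0$. From
$\zeta\cdot\xi=0\ne\zeta\cdot\xi^\perp$ we see that $\xi$ and $\xi^\perp$ are
independent, so $\eta\ne0$.

It suffices to show that the $4\times3$ matrix $(Z_a:T_l)$ is injective. If
$(c_1,c_2,c_3)$ lies in its kernel, then
\[
 c_1T_1+c_2T_2+c_3T_3=c_4\gamma+c_5S
\]
for some $c_4,c_5$. The vectors $\eta$, $\eta^\perp$ and $\zeta$ are
orthogonal to $\xi$, and $\xi\cdot\gamma\xi^\perp=p$. Applying both sides to
$\xi$ therefore gives $\frac12c_2p\,\eta=c_4\zeta+c_5S\xi$. The scalar product
with $\xi$ yields $c_5=0$, and then $c_2=c_4=0$. What remains is
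$c_1\,\eta\odot\eta+c_3\,\zeta\odot\zeta=0$, so $c_1=c_3=0$.
\end{proof}

A variation $(\dot\gamma,\dot u_1,\dots,\dot u_7)$, with $\dot\gamma$
symmetric, changes $\gamma\nabla u_i$ to first order by
\[
 \dot J_i=\dot\gamma\nabla u_i+\gamma\nabla\dot u_i.
\]
Let $\cO$ be the ring of real formal power series at $x_0$. Let $\cD$ be the
ring of differential operators with coefficients in $\cO$, and let $\cD_j$
consist of those of order at most $j$. In the next lemma, smooth functions are
replaced by their Taylor series.

\begin{lemma}\label{lem:compat}
Suppose that $\ell(x_0,\xi_0)\,\delta(x_0,\xi_0)\ne0$ for some
$\xi_0\in\C^3$. Then there are $A_i,B_i\in\cD$ such that
\begin{equation}\label{eq:compat}
 \sum_{i=1}^7\big(A_i\nabla^\perp\cdot\dot J_i
   +B_i\nabla\cdot\dot J_i\big)=0
\end{equation}
for every variation, and the principal symbol of $A_7$ does not vanish at
$(x_0,\xi_0)$.
\end{lemma}

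\begin{proof}
Consider the system of $13$ equations in $13$ scalar unknowns
\begin{equation}\label{eq:system}
 \nabla\cdot\dot J_i=0\quad(1\le i\le7),\qquad
 \nabla^\perp\cdot\dot J_i=0\quad(1\le i\le6).
\end{equation}
In this proof, from now on, $1\le i\le3$, $4\le a\le6$, and a repeated index
$i$ is summed.

\emph{Step 1: subtraction of the frames.} Replace the unknown $\dot u_a$ by
$\phi_a=\dot u_a-\mu_a^i\dot u_i$. The tensor $\dot\gamma$ cancels in the
difference
\[
 \dot J_a-\mu_a^i\dot J_i=\gamma(\nabla\phi_a+\dot u_i\nabla\mu_a^i).
\]
For $\Pi=\nabla$ and $\Pi=\nabla^\perp$, subtract $\mu_a^i\,\Pi\cdot\dot J_i$
from the equation $\Pi\cdot\dot J_a=0$. These invertible operations replace
the six equations of index $a$ by
\begin{equation}\label{eq:reduced}
 (\Pi\mu_a^i)\cdot\dot J_i
 +\Pi\cdot\gamma(\nabla\phi_a+\dot u_i\nabla\mu_a^i)=0,
\end{equation}
in which $\dot\gamma$ is no longer differentiated.

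\emph{Step 2: the symbol.} Give weight $2$ to $\dot\gamma$, weight $1$ to
$\dot u_i$ and $\dot u_7$, and weight $0$ to $\phi_a$. Each derivative adds
one to the weight. Then the equations \eqref{eq:reduced} have weight $2$ and
the seven others have weight $3$. Their terms of top weight define a
$13\times13$ symbol, whose determinant $\Delta\in\cO[\xi]$ is homogeneous in
$\xi$, of degree $d$ say. We claim that $\Delta(x_0,\xi_0)\ne0$.

Take a vector in the kernel of the symbol at $(x_0,\xi)$, $\xi=\xi_0$, and
denote its components like the unknowns. Since $\delta\ne0$, we have $p\ne0$
and $\eta\ne0$. Define $y\in\C^3$ by $\dot u_i=y\cdot\nabla u_i$. The symbol
of $\dot J_i$ is $(\dot\gamma+\zeta y^T)\nabla u_i$. By the equations of index
$i$, it is orthogonal to $\xi$ and $\xi^\perp$. Hence
$\dot\gamma+\zeta y^T=\eta z^T$ for some $z\in\C^3$. The symmetry of
$\dot\gamma$ means that $\eta\times z=\zeta\times y$. As $\eta$ and $\zeta$
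are independent, it follows that
\[
 z=c_1\eta+c_2\zeta,\qquad y=-c_2\eta+c_3\zeta
\]
for some scalars $c_l$. The symbols of \eqref{eq:reduced} now read
\[
 Z_a(\eta,z)+Z_a(\zeta,y)+\ell\phi_a=0,\qquad
 -Z_a(\eta^\perp,z)+Z_a(\gamma\xi^\perp,y)+p\phi_a=0.
\]
Multiply the first equation by $p$ and the second by $\ell$, and subtract:
\[
 Z_a:(c_1T_1+\ell c_2T_2+c_3T_3)=0,\qquad 4\le a\le6.
\]
Since $\ell\delta\ne0$, all $c_l$ vanish. So do $y$, $z$, $\dot\gamma$,
$\dot u_i$ and $\phi_a$. The symbol of $\nabla\cdot\dot J_7=0$ then reduces to
$\ell\dot u_7=0$. This proves the claim.

\emph{Step 3: elimination.} We use a standard argument on good filtrations;
see \cite{Bj}. Let $\mathcal N$ be the left $\cD$-module generated by the $13$
unknowns subject to \eqref{eq:system}. Let $\mathcal N_j$ consist of the
classes of expressions of weight at most $j$. The graded module
$\operatorname{gr}\mathcal N=\bigoplus_j\mathcal N_j/\mathcal N_{j-1}$ is
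finitely generated over the Noetherian ring $\cO[\xi]$. Its generators satisfy
the symbol equations, so $\Delta$ annihilates it, by Cramer's rule. Thus an
operator $\Lambda\in\cD_d$ with principal symbol $\Delta$ satisfies
$\Lambda\mathcal N_j\subset\mathcal N_{j+d-1}$ for all $j$.

Let $e\in\mathcal N_3$ be the class of $\nabla^\perp\cdot\dot J_7$. The graded
module of the filtration $\cD e\cap\mathcal N_j$ is a submodule of
$\operatorname{gr}\mathcal N$, so it has finitely many homogeneous generators.
Lifting them to $\cD e$ and using induction on $j$, we find an integer
$c\ge0$ such that $\cD e\cap\mathcal N_j\subset\cD_{j+c}\,e$ for all $j$. Take
an integer $t>3+c$. Since $\Lambda^te\in\mathcal N_{3+t(d-1)}$, we have
$\Lambda^te=\Lambda_1e$ for an operator $\Lambda_1$ of order at most
$3+c+t(d-1)<td$. Then $A_7=\Lambda^t-\Lambda_1$ has principal symbol
$\Delta^t$, and $A_7e=0$. The last identity says that
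$A_7\nabla^\perp\cdot\dot J_7$ is a combination of the left-hand sides of
\eqref{eq:system} with coefficients in $\cD$, which is \eqref{eq:compat}.
\end{proof}

\paragraph{Exclusion of competitors:}
We return to the true tensor $\gamma$. Condition \eqref{eq:compat} prevents a
competitor from following all variations of the seventh current.

\begin{proposition}\label{prop:sard}
Fix $x_0\in X_2$. For generic $\g\in\G^7$, there is no competitor near $x_0$
which satisfies, for some labeling of the solutions and some $\xi_0\in\C^3$,
\begin{equation}\label{eq:bad}
 \ell(x_0,\xi_0)=0\quad\text{and}\quad
 \ell'(x_0,\xi_0)\,\delta'(x_0,\xi_0)\ne0.
\end{equation}
\end{proposition}

\begin{proof}
For $k\ge0$, let $\tau=(\gamma',u_1',\dots,u_7')$ range over the vector space
of tuples in which $\gamma'$ is a symmetric matrix of polynomials of degree at
most $k+1$ and the $u_i'$ are polynomials of degree at most $k+2$. Define the
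polynomial maps
\[
 \mathcal E(\tau)=(j^kL_{\gamma'}u_i')_{i=1}^7,\qquad
 \mathcal F(\tau)=(j^kP_{\gamma'}u_i')_{i=1}^7.
\]
Let $\mathcal Z_k$ be the semialgebraic set of all $\tau$ such that
\[
 \mathcal E(\tau)=0,\qquad \mathcal F(\tau)\in(V_k)^7,\qquad
 (V_k)^7\not\subset d\mathcal F_\tau(\ker d\mathcal E_\tau).
\]
Split $\mathcal Z_k$ into finitely many smooth manifolds. Their tangent spaces
lie in $\ker d\mathcal E$. So each of them is mapped by $\mathcal F$ into
$(V_k)^7$, with a differential that is nowhere onto. By Sard's theorem, the
semialgebraic set $\mathcal F(\mathcal Z_k)$ has measure zero, and hence
positive codimension, in $(V_k)^7$. By Lemma \ref{lem:generic}(i), generic
currents satisfy $(j^kF_i)_i\notin\mathcal F(\mathcal Z_k)$ for every $k$.
This condition is invariant under relabeling.

Suppose that such currents admit a competitor satisfying \eqref{eq:bad}. Apply
Lemma \ref{lem:compat} to it, and let $k$ bound the orders of all $A_i$ and
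$B_i$. Let $\tau$ consist of the Taylor polynomials of the competitor. Then
$\mathcal E(\tau)=0$ and $\mathcal F(\tau)=(j^kF_i)_i$. Evaluating
\eqref{eq:compat} at $x_0$ shows that
\[
 (0,\dots,0,f)\in d\mathcal F_\tau(\ker d\mathcal E_\tau)
 \quad\Longrightarrow\quad (A_7f)(x_0)=0.
\]
Let $n$ be the order of $A_7$ and $\sigma$ its principal symbol at $x_0$.
Since $\ell(x_0,\xi_0)=0$, the real and imaginary parts of
$(\xi_0\cdot(x-x_0))^n$ belong to $\cH_n$. Since $\sigma(\xi_0)\ne0$, one of
them, say $h$, satisfies $\sigma(\partial)h\ne0$. By \eqref{eq:harm}, some
$f\in V_k$ has leading term $h$, and then
$(A_7f)(x_0)=\sigma(\partial)h\ne0$. Thus $\tau\in\mathcal Z_k$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:7}]
For generic $\g\in\G^7$, the conclusions of Proposition \ref{prop:sard} and of
case (b) of Proposition \ref{prop:count} hold at all rational points of $X_2$.
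Moreover, \eqref{eq:rank} holds along all segments in $X$ with rational
endpoints.

To prove (i), let $U\subset\Omega$ be the interior of the set where the
competitor equals $(\gamma,u_1,\dots,u_7)$. Let $I\subset\Omega$ be a segment
with rational endpoints and let $\bar x\in I\cap\overline U$. We show that
$\bar x\in U$. Choose a labeling and a vector $\bar\xi$ at $\bar x$ as in
Lemma \ref{lem:symbol}, and set
\[
 \xi(x)=\gamma(x)^{-1/2}\gamma(\bar x)^{1/2}\bar\xi,
 \qquad\text{so that}\quad \ell(x,\xi(x))=0.
\]
At $\bar x$, the competitor agrees with $(\gamma,u_i)$ to all orders. Hence
$\delta'(x,\xi(x))$ is defined and nonzero on a ball $B\subset\Omega$ centered
at $\bar x$.

Let $x_0\in B$ be rational. The irreducible form $\ell(x_0,\cdot)$ does not
divide $\delta'(x_0,\cdot)$. If it did not divide $\ell'(x_0,\cdot)$ either,
the Nullstellensatz would give a vector $\xi_0$ satisfying \eqref{eq:bad}.
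Therefore $\tg'(x_0)=\tg(x_0)$. By continuity, $\gamma'=\lambda\gamma$ on $B$.
Proposition \ref{prop:count} gives $\nabla\lambda=0$ on $B$, and so
$\lambda=\lambda(\bar x)=1$. Each $u_i'-u_i$ now solves $L_\gamma u=0$ in $B$
and vanishes on $B\cap U$. It vanishes on $B$ by unique continuation, so
$\bar x\in U$.

Thus $U\cap I$ is open and closed in $I$. Every rational point of $\Omega$ can
be joined to a rational point of $U$ by a chain of such segments. Hence $U$ is
dense in $\Omega$, and $\gamma'=\gamma$ on $\Omega$.

In the setting of (ii), near the given boundary point, $u_i'-u_i$ solves
$L_\gamma u=0$ and has zero Cauchy data. It therefore vanishes on an open set
on which $\gamma'=\gamma$. This set meets $X_2$, which is dense. We apply (i)
with $\Omega=X_2$ and conclude by continuity.
\end{proof}

\subsection{Reconstruction of $\tg$ and $\nabla\log\beta$}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
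By \eqref{eq:dim}, $\dim V_7\le99$. The $99$-tuples that fail to span $V_7$
form a proper algebraic subset of $(V_7)^{99}$, so Lemma \ref{lem:generic}(i)
gives the assertion on generic currents. The operators of order at most $7$
form a space of dimension $120$. The relations are those that annihilate $V_7$
at $x_0$, so they form a space of dimension at least $21$.

By \eqref{eq:harm}, the principal symbol of a relation of order $j$ is
orthogonal to $\cH_j$. It is therefore divisible by $\tilde\ell$. Suppose that
all these symbols were divisible by one quartic form. Filtering the relations
by their order, we would find that their space has dimension at most
$\sum_{j=4}^7\dim\cP_{j-4}=20$. So no such quartic exists. Applying this to
the product of $\tilde\ell$ with another definite form proves (i). Applying it
to $\tilde\ell^2$ gives the relation $Q$ in (ii).

The polynomials $H_l$ exist by \eqref{eq:onto}. Apply Lemma \ref{lem:diff} to
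the tensors $\tg$ and $\gamma=\beta\tg$, with $k=7$ and $u=v_l$. It gives
$u'\in E_9(\gamma)$ such that $P_\gamma u'-P_{\tg}v_l=f+O_{j+1}$, where
\[
 \tilde\ell(\partial)f=b(\partial)\tilde p(\partial)H_l,\qquad
 b(\xi)=\xi\cdot(\tg\nabla\log\beta)(x_0).
\]
Since $Q$ annihilates $V_7$ at $x_0$, we obtain
\[
 -(QP_{\tg}v_l)(x_0)=s(\partial)\tilde\ell(\partial)f=b(\partial)(x-x_0)_l,
\]
which is \eqref{eq:grad}.
\end{proof}

\section{Proof of Lemma \ref{lem:generic}}\label{sec:runge}

\paragraph{Control of Taylor polynomials:}
Let $u_g$ solve \eqref{eq:cond}. We first show that, for $k\ge2$, the
continuous linear map
\begin{equation}\label{eq:runge}
 \G\ni g\longmapsto j^k(u_g-u_g(x_0))\in E_k(\gamma)
\end{equation}
is onto. This is the classical duality between Runge approximation and unique
continuation \cite{Lax}.

A linear form on $E_k(\gamma)$ is given by a distribution $T$ of order at most
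$k$, supported at $x_0$, with $\langle T,1\rangle=0$. Suppose that
$\langle T,u_g\rangle=0$ for all $g\in\G$. A local parametrix gives a
distribution $w_0$, compactly supported in $X$ and smooth away from $x_0$,
such that $L_\gamma w_0-T$ is smooth. This function has integral zero. We may
thus correct $w_0$ by the solution of a Neumann problem, and obtain $w$ with
\[
 L_\gamma w=T\quad\text{in }X,\qquad
 \nu\cdot\gamma\nabla w=0\quad\text{on }\partial X.
\]
Green's formula gives $\int_{\partial X}wg=-\langle T,u_g\rangle=0$ for all
$g\in\G$. Hence $w$ is constant on $\Gamma$, and we may take the constant to
be zero. By unique continuation, $w$ vanishes on the connected set
$X\setminus\{x_0\}$. It is therefore a finite combination of derivatives of
the Dirac mass. As $L_\gamma$ raises the order of such a distribution by
exactly two, $w$ has order at most $k-2$. For $u\in E_k(\gamma)$ we obtain
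$\langle T,u\rangle=\langle w,L_\gamma u\rangle=0$. So \eqref{eq:runge} is
onto.

\paragraph{Proof of (i):}
By \eqref{eq:runge}, the map $\g\mapsto(j^kF_i)_i$ sends some finite
dimensional subspace of $\G^m$ isomorphically onto $(V_k)^m$. The closure of
$\mathcal B$ has measure zero. Its preimage is closed and meets each translate
of that subspace in a null set, so it is thin.

\paragraph{Proof of (ii):}
For a solution $u$, the equation determines $\partial_3^2u(x)$ from the eight
other derivatives of orders one and two at $x$. Denote these by
$D_xu\in\R^8$. By \eqref{eq:runge} and the compactness of $I$, there is a
finite dimensional $\G_0\subset\G$ on which $g\mapsto D_xu_g$ is onto $\R^8$
for every $x\in I$. Condition \eqref{eq:rank} fails at $x$ exactly when the
$8\times7$ matrix $(D_xu_i)_i$ has rank less than $7$, or its $3\times7$ block
of gradients has rank less than $3$. These matrices form a closed algebraic
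set $\Sigma$ of codimension $2$.

For fixed $\g\in\G^7$, the map
\[
 I\times(\G_0)^7\ni(x,\mathbf h)\longmapsto(D_xu_{g_i+h_i})_{i=1}^7
\]
is a submersion. The preimage of $\Sigma$ is a finite union of manifolds of
dimension at most $7\dim\G_0-1$. Its projection to $(\G_0)^7$ thus has measure
zero. The set of currents for which \eqref{eq:rank} fails somewhere on $I$ is
closed, since $I$ is compact. Hence it is thin. \qed

\section{Examples}\label{sec:ex}

\paragraph{The anisotropy outside $\overline{X_1\cup X_2}$.}
On a ball in this region, $\gamma=\operatorname{diag}(a(x_3),a(x_3),b(x))$ and
all $F_i$ vanish. Any other tensor of this form, with any of its solutions, is
a competitor. So \eqref{eq:data} does not determine $\tg$ on the ball,
whatever the currents.

\paragraph{The scalar factor on $X_1$.}
Let $\overline X\subset\{x_1>0,\ x_2>0\}$, $\gamma=x_2^2\,\mathrm{Id}$ and
$\gamma'=x_1^2\,\mathrm{Id}$, so that $X_1=X$. The solutions are $u=v/x_2$ and
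$u'=v'/x_1$ with $v$ and $v'$ harmonic, and
\[
 P_\gamma u=-2\partial_1v,\qquad P_{\gamma'}u'=2\partial_2v'.
\]
On a coordinate cube $\Omega\Subset X$, every harmonic $v$ admits a harmonic
$v'$ with $\partial_2v'=-\partial_1v$: integrate in $x_2$, and correct by a
function of $(x_1,x_3)$. Thus $\gamma'$ is a competitor on $\Omega$ for all
currents, although $\gamma'/\gamma$ is not constant.

\paragraph{Non-generic currents.}
Let $\gamma$ be constant with $X_2=X$, and let $\Gamma=\partial X$. The
solutions that do not depend on $x_3$ form a space of infinite dimension. For
$0\le\varphi\in C_c^\infty(X)$, they also solve the equation for
$\gamma+\varphi\,\e_3\otimes\e_3$, with the same current densities and the
same boundary data. So genericity cannot be replaced by linear independence in
Theorems \ref{thm:12} and \ref{thm:7}.

\section{Conclusions}\label{sec:concl}

The one component of the magnetic field that MREIT measures determines a fully
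anisotropic conductivity up to scale, without rotation of the body and without
prior knowledge of the anisotropy. Twelve generic currents suffice whenever
$X_2$ is dense. Seven suffice if, in addition, $X_2$ is connected and the
tensor and the voltages are known near one boundary point.

Several questions remain. We do not prove that seven or twelve is optimal,
although a count of unknown functions suggests that at least six currents are
needed. We prove no stability estimate. The formulas of Theorem
\ref{thm:explicit} use up to nine derivatives of $B_z$, and the proofs of
Theorems \ref{thm:12} and \ref{thm:7} use many more, so they do not yield
practical algorithms as they stand. Finally, by the examples of section
\ref{sec:ex}, a result valid for every tensor outside $\overline{X_2}$ would
have to use the boundary conditions.

\end{document}
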